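# Distribution Matching with Bounded Error Propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distribution matcher maps uniform data bits to shaped symbols, and a dematcher maps them back. A single symbol error can corrupt many of the recovered bits. Fixed-to-fixed length, zero-error matchers are presented for which the number of bit errors is at most a constant times the number of symbol errors, for every message, error pattern and blocklength $n$. At the entropy rate, their unnormalized divergence is within $1/n$ of the minimum over all matchers. Constant composition codebooks can be used at a cost of at most one input bit. A second construction combines constant error propagation with polynomial complexity, and its rate loss and normalized divergence decay polynomially in $n$.

## I. Introduction

A *dematcher* recovers data bits from the shaped symbols that a *distribution matcher* has produced. We call the largest ratio of its output bit errors to its input symbol errors the *error propagation*. This quantity constrains system design. Probabilistic amplitude shaping [2] places the dematcher after the channel decoder, so that it sees corrected sequences, but any residual error is still multiplied.

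The constant composition distribution matcher (ccdm) [1] achieves the entropy and confines errors to one block. Matchers of minimum divergence are studied in [3], [4], and their divergence grows as $\frac12\log_2 n$. For these schemes, a rate loss $\varepsilon$ requires blocks of length about $\varepsilon^{-1}\log\varepsilon^{-1}$, and an error may spread over the whole block. Hierarchical lookup tables [5], [6] mitigate the effect at practical lengths. Sparse syndrome formers spread errors less, but by an argument of Gallager [7] they need column weight $\Omega(\log\varepsilon^{-1})$.

The closest earlier result is due to Montanari and Mossel [8]. Their nonlinear *smooth* source codes overcome Gallager's bound and reach the entropy for a dense set of memoryless sources. A source encoder need not be surjective, so this does not give a zero-error matcher. The authors of [9] construct a bi-Lipschitz bijection between a cube and a Hamming ball of density $1/2$, whereas shaping codebooks have exponentially small density. The local samplers of [10] restrict the map from bits to symbols rather than its inverse.

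In this work we show that constant error propagation is compatible with essentially minimum divergence, for every target distribution. On any channel, the bit error rate after the dematcher is then at most a constant times the symbol error rate. Section II defines the problem and shows why linear and bounded-window dematchers fail. Section III proves the main theorem and applies it to the ccdm, to optimal codebooks and to source coding. Section IV gives a matcher of polynomial complexity.

## II. Problem Statement

Let $P$ be a distribution with full support on an alphabet $\mathcal A$ of size $k\ge2$. It has entropy $H$ and largest probability $p_*$. We assume that $P$ is not uniform, which is used only in Example 2 and Section IV-D. The string $X$ has independent and identically distributed (iid) entries with distribution $P$, and $U$ is uniform on $\{0,1\}^m$. Logarithms are to base 2, and $d$ is the Hamming distance. We identify $\{0,1\}$ with $\mathbb F_2$ and write symbols with $\lceil\log k\rceil$ bits when applying linear maps.

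**Definition 1.** A matcher $f:\{0,1\}^m\to\mathcal A^n$ and its dematcher $g:\mathcal A^n\to\{0,1\}^m$ satisfy $g(f(u))=u$ for all $u$. They have *error propagation at most $K$* if
$$d(g(y),u)\le K\,d(y,f(u))\quad\text{for all }u\text{ and }y.\tag{1}$$
The rate is $R=m/n$ and the divergence is
$$\mathbb D(f)=\mathbb D(P_{f(U)}\|P^n)=\mathbb E[-\log P^n(f(U))]-m.\tag{2}$$

A map is *$K$-Lipschitz* if it multiplies Hamming distances by at most $K$. A $K$-Lipschitz dematcher satisfies (1). We call a map *smooth* if it is Lipschitz with a constant that does not depend on the length. Implied constants may depend on $P$ and on other named constants. We assume that lengths are large, since bounded lengths can be absorbed into the constants.

**Proposition 1** (Converse). *Let $\mathcal A=\{0,1\}$, $p=P(1)$ and $\varepsilon=\mathbb D(f)/n$, and suppose that (1) holds.*

*(a) If $g$ is affine over $\mathbb F_2$, then $\varepsilon\ge(R/2K)^2|1-2p|^{2K/R}$.*

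*(b) If $p=1/3$ and each output bit of $g$ depends on at most $\ell$ symbols, then $\varepsilon\ge(R/2K)^2\,9^{-\ell}$.*

*Proof.* Marton's inequality [11] gives a coupling with $\mathbb E\,d(f(U),X)\le n\sqrt\varepsilon$. By (1), the biases $|\Pr[g_j(X)=1]-\frac12|$ have average at most $K\sqrt\varepsilon/R$. In case (a), the columns have weight at most $K$, so the rows have average weight at most $K/R$. A row of weight $t$ has bias $\frac12|1-2p|^t$, and convexity gives the claim. In case (b), every bias is at least $\frac12 3^{-\ell}$. ∎

Thus a dematcher that reaches the entropy with bounded $K$ must, in general, be nonlinear and have unbounded windows.

## III. Smooth Labeling of Shaping Codebooks

### A. Approach

We keep a given good codebook and choose its labels.

**Theorem 1.** *For every $P$ and $c\ge1$ there is a constant $K$ with the following property. Let $m\ge n/c$, and let $\mathcal C\subseteq\mathcal A^n$ satisfy*
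$$|\mathcal C|\ge(1+n^{-c})2^m,\qquad P^n(x)\ge n^{-c}2^{-m}\ \text{ for all }x\in\mathcal C.\tag{3}$$
*Then there is a $K$-Lipschitz map $g:\mathcal A^n\to\{0,1\}^m$ with $g(\mathcal C)=\{0,1\}^m$.*

Choosing $f(u)\in\mathcal C\cap g^{-1}(u)$ gives a matcher with error propagation at most $K$. The proof has four steps.

1. We compute almost unbiased bits by a smooth map. It passes values down a tree, using von Neumann's pairs [12] as pointers.
2. We mix these bits into a sparse hash. They play the role of the punctured bits in MacKay–Neal codes [13], which achieve capacity with bounded degrees [14].
3. We discard $O(\log n)$ hash bits, so that every remaining value is taken often enough. This step is related to guided scrambling [15] and uses a potential argument as in [16].
4. We regain the discarded bits by a variant of Hamming code embedding [17].

### B. Analysis

**Proposition 2.** *For $m=\Theta(n)$ there are a smooth map $w:\mathcal A^n\to\mathbb F_2^m$ and a constant $\lambda>0$ such that $\rho(x,x')=1-2d(w(x),w(x'))/m$ satisfies*
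$$\mathbb E\,e^{\lambda m\rho(x,X)^2}=O(1)\quad\text{for all }x.\tag{4}$$

*Proof.* Fix letters $a\ne a'$, put $\pi=P(a)P(a')\le1/4$, and choose $\ell$ with $p_*^\ell\le\pi$. The probabilities of events in $\mathcal A^\ell$ include 0 and 1 and leave no gap longer than $\pi$. Starting from $q_0=1/2$, let $t_j$ be the largest such probability with $(1-\pi)t_j\le q_j$. Define $q_{j+1}$ by
$$q_j=(1-\pi)t_j+\pi q_{j+1}.\tag{5}$$
Then $q_{j+1}\in[0,1]$.

Take the tallest complete binary tree whose nodes can each be given $\ell+2$ symbols of their own. Its height $J$ satisfies $2^J=\Theta(n)$. A node at height $j$ uses $\ell$ symbols to form a *local bit* that equals 1 with probability $t_j$. It points to its left child if its other two symbols are $(a,a')$, to its right child if they are $(a',a)$, and otherwise to neither. A node's *value* is its parent's value if the parent points to it, and otherwise its local bit.

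The pointer of a node is independent of its value and of its children's local bits. Hence the probabilities that values equal 1 obey (5), and each leaf has bias at most $\pi^J=O(n^{-2})$.

A changed value is passed to at most one child and therefore reaches at most one leaf. Changing a symbol alters one local bit or one pointer, so it changes at most two leaves. Let $w$ list the leaf values cyclically up to length $m$. Then $w$ is smooth. The variable $\rho(x,X)$ has mean $O(n^{-2})$ and changes by $O(1/n)$ with each symbol of $X$. By McDiarmid's inequality, it deviates from its mean by $t$ or more with probability at most $2e^{-\Omega(nt^2)}$. This gives (4) for small $\lambda$. ∎

**Proposition 3.** *For $m=\Theta(n)$ there is a random map $h:\mathcal A^n\to\mathbb F_2^m$, smooth for every outcome, such that for all $x$*
$$\sum_{x'}\min\{1,2^mP^n(x')\}\,\Pr[h(x')=h(x)]\le n^{O(1)}.\tag{6}$$

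*Proof.* Cut the binary form of $x$ into $s=O(1)$ pieces of at most $m/2$ bits. Pad them with zeros to get $x_1,\dots,x_s\in\mathbb F_2^m$. For an even constant $\nu$ chosen below, put
$$h(x)=\Pi\,w(x)+\Pi'w(x)+\sum_{i=1}^s\sum_{j=1}^{\nu}\Pi_{ij}x_i,$$
where all the matrices are independent uniform permutation matrices. This map is smooth.

Fix $x'\neq x$, and put $t=\max_i d(x_i,x_i')$ and $\tau=t/m\le1/2$. At most $(e/\tau)^{st}$ strings $x'$ have a given value of $t$. The vector $h(x)+h(x')$ is a sum of $s\nu+2$ independent vectors, each uniform on a Hamming sphere. The uniform distribution on a sphere of radius $t'$ is pointwise at most $m+1$ times the iid Bernoulli$(t'/m)$ distribution. Therefore
$$\Pr[h(x')=h(x)]\le n^{O(1)}\left(\frac{1+\rho(x,x')^2e^{-2\tau\nu}}{2}\right)^m.\tag{7}$$

For $\tau\le\nu^{-2}$ we need a second bound. Consider the $\nu$ summands from a piece that attains $t$. Since $\nu$ is even, their sum has nonnegative Fourier coefficients, so its most likely value is zero. If the sum is zero, all $\nu$ supports lie in a common set of $\nu t/2$ coordinates. Conditioning on the other summands gives
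$$\Pr[h(x')=h(x)]\le\binom m{\nu t/2}\Big(\frac{\nu\tau}2\Big)^{\nu t}\le\Big(\frac{e\nu\tau}2\Big)^{\nu t/2}.\tag{8}$$

Choose $\delta\in(0,1/2)$ with $(e/\delta)^{s\delta}\le3/2$, and then choose $\nu$ large. Each $t\le\delta m$ contributes at most $n^{O(1)}$ to (6):

- For $\tau\le\nu^{-2}$, we have $e\nu\tau/2\le\tau^{1/4}$ and $e/\tau\le\tau^{-2}$. By (8), the contribution is at most $\tau^{(\nu/8-2s)t}\le1$.
- For $\nu^{-2}<\tau\le\nu^{-1}$, convexity gives $(1+e^{-2\tau\nu})/2\le e^{-0.4\tau\nu}$. By (7), the contribution is at most $n^{O(1)}\exp(t(s\ln(e\nu^2)-0.4\nu))\le n^{O(1)}$.
- For $\nu^{-1}<\tau\le\delta$, there are at most $(3/2)^m$ strings, and (7) is at most $n^{O(1)}(2/3)^m$.

Finally, take $\nu$ so large that $e^{-2\delta\nu}\le\lambda$. By (7), the strings with $\tau>\delta$ contribute at most $n^{O(1)}\mathbb E\,e^{\lambda m\rho(x,X)^2}$, and (4) applies. ∎

We write $\langle F\rangle$ for the average of a function over its domain.

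**Proposition 4.** *Fix constants $c_1,c_2>0$. Let $F:\mathbb F_2^m\to[0,\infty)$ satisfy $\langle F\rangle=1$ and $\langle F^2\rangle\le m^{c_1}$. There are $r=O(\log m)$ and a smooth linear surjection $Q:\mathbb F_2^m\to\mathbb F_2^{m-r}$ such that the averages $\bar F$ of $F$ over the fibers of $Q$ satisfy*
$$\min\bar F\ge1-m^{-c_2},\qquad\langle(\bar F-1)^2\rangle\le m^{-c_2}.\tag{9}$$

*Proof.* Put $r_0=\lfloor\frac13\log m\rfloor$ and $r=sr_0$ for a large constant $s$. Draw $v_1,\dots,v_r$ independently and uniformly from $\mathbb F_2^m$.

We first show that, with probability $1-o(1)$, their span is the kernel of a smooth linear surjection onto $\mathbb F_2^{m-r}$. The *pattern* of a coordinate is the list of its entries in $v_1,\dots,v_{r_0}$. By the Chernoff bound, with probability $1-o(1)$ every pattern occurs at least $2^{r_0}$ times. Form the following parity checks.

- List the coordinates of each pattern, and check the sum of every two consecutive ones.
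- For each pattern $\alpha$ that is not a unit vector, check the sum of one coordinate of pattern $\alpha$ and one coordinate of the unit pattern $e_j$ for each $j$ with $\alpha_j=1$. Use different coordinates for different $\alpha$.

There are $m-r_0$ checks, and each coordinate occurs in at most three. A vector satisfies them exactly when its entries are a linear function of the pattern. So the checks define a 3-Lipschitz surjection whose kernel is the span of $v_1,\dots,v_{r_0}$. The images of the remaining $v_j$ are again independent and uniform. Repeating the step $s$ times gives a $3^s$-Lipschitz map $Q$.

Next put $F_0=F-1$ and $F_j(y)=F_{j-1}(y)+F_{j-1}(y+v_j)$. When $Q$ exists, $2^{-r}F_r(y)=\bar F(Qy)-1$. Since $\langle F_j\rangle=0$, each step doubles the expected mean square. Hence
$$\mathbb E\langle(2^{-r}F_r)^2\rangle\le m^{c_1}2^{-r}.$$
For $\theta>0$, let $\Phi_j=\langle e^{-\theta F_j}\rangle$. The average of $\Phi_j$ over $v_j$ is $\Phi_{j-1}^2$. Since $F\ge0$, we have $\Phi_0\le e^\theta(1-\theta+\theta^2m^{c_1}/2)\le e^{\theta^2m^{c_1}/2}$. Jensen's inequality gives $\mathbb E\ln\Phi_r\le2^r\theta^2m^{c_1}/2$. Also $\ln\Phi_r\ge\theta\max(-F_r)-m$. Optimizing $\theta$ yields
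$$\mathbb E\max(-2^{-r}F_r)\le\sqrt{2m^{c_1+1}2^{-r}}.$$
The maximum is nonnegative. For large $s$, Markov's inequality gives (9) with probability $1-o(1)$. ∎

**Proposition 5.** *For $r=O(\log m)$ there is a bijection $\varphi:\mathbb F_2^{m-r}\times\mathbb F_2^r\to\mathbb F_2^m$ with*
$$d(\varphi(y,z),\varphi(y',z'))\le3d(y,y')+O(1).\tag{10}$$

*Proof.* Split $z$ into $O(1)$ pieces of at most $\frac13\log m$ bits. For a piece of $j$ bits, take the Hamming code of length $2^j-1$. It has a basis of words of weight three. Encode $2^j-1-j$ unused bits of $y$ with this basis, and add the coset leader whose syndrome is the piece. Coset leaders have weight at most one, and this map is a bijection onto $\mathbb F_2^{2^j-1}$. Copy the remaining bits of $y$. ∎

*Proof of Theorem 1.* Condition (3) implies $m=\Theta(n)$. Let $N_y=|\mathcal C\cap h^{-1}(y)|$. By (3) and (6), some outcome of $h$ has $\sum_yN_y^2\le n^{O(1)}|\mathcal C|$. The function $F(y)=2^mN_y/|\mathcal C|$ then has mean 1 and mean square $n^{O(1)}$.

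Apply Proposition 4 with $m^{-c_2}\le n^{-c}/2$. Every fiber of $Q\circ h$ contains at least
$$2^r(1+n^{-c})(1-n^{-c}/2)\ge2^r$$
words of $\mathcal C$. Choose any function $z:\mathcal A^n\to\mathbb F_2^r$ that takes all $2^r$ values on the words of $\mathcal C$ in each fiber. Put
$$g(x)=\varphi(Qh(x),z(x)).$$
Then $g(\mathcal C)=\mathbb F_2^m$. By (10), $g$ is smooth no matter how $z$ was chosen. ∎

**Example 1** (Constant composition). The type $\bar P$ used in [1] has $\mathbb D(\bar P\|P)=O(n^{-2})$. Its type class $\mathcal T$ therefore has $P^n(\mathcal T)\ge n^{-O(1)}$, and (3) holds with $\mathcal C=\mathcal T$ and
$$m=\left\lfloor\log\frac{|\mathcal T|}{1+1/n}\right\rfloor.$$
This equals the ccdm input length $\lfloor\log|\mathcal T|\rfloor$, unless $|\mathcal T|$ is within a factor $1+1/n$ above a power of two. In that case it is one bit less.

**Example 2** (Minimum divergence). Let $m=\lfloor nH\rfloor$. By (2), the minimum divergence $\mathbb D^*$ is attained by the $2^m$ most probable strings.

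Round $nP$ to integer counts, and move $j=\lceil c_0\log n\rceil$ occurrences from a most probable letter to a least probable one. The resulting type $\bar P$ has $n\mathbb D(\bar P\|P)=o(1)$, and its strings have probability $2^{-nH-\Theta(j)}$. There are at least $(n+1)^{-k}2^{nH+\Theta(j)}$ of them, which exceeds $2^{m+1}$ for a large constant $c_0$. Hence, for large $c$, the $\lceil(1+n^{-c})2^m\rceil$ most probable strings satisfy (3).

The resulting codebook differs from an optimal one in a fraction $O(n^{-c})$ of its words. Since $-\log P^n(x)=O(n)$, we obtain bounded error propagation with
$$\mathbb D(f)\le\mathbb D^*+1/n.$$

**Example 3** (Free signs). Let $\mathcal A=\{\pm1,\pm3,\dots\}$, and let $\mathcal C$ be any codebook that is closed under sign changes of individual symbols. Then the second condition in (3) can be replaced by $|\mathcal C|\le n^c2^m$. To see this, replace $P^n$ by the uniform distribution on $\mathcal C$, and let $w$ list the sign bits cyclically. Then (4) holds, and the rest of the proof is unchanged. The amplitudes may thus obey arbitrary constraints.

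**Example 4** (Smooth compression). Let $m=\Theta(n)$ and $\mathcal B=\{x:P^n(x)\ge2^{-m}\}$. By (6) and Markov's inequality, there is an $h$ for which, with probability at least $1-1/n$, the fiber of $h(X)$ contains at most $n^{O(1)}$ words of $\mathcal B$. Let $z(x)$ be the index of $x$ among these words when it is defined and fits in $O(\log n)$ bits, and zero otherwise. Then $\varphi(h(x),z(x))$ is a smooth source code of length $m+O(\log n)$ with error probability at most $\Pr[X\notin\mathcal B]+1/n$. Smooth compression therefore reaches the entropy for every iid source, rather than for a dense set [8].

## IV. Polar Coding

The matcher of Theorem 1 may require an exhaustive search. We now use the results above only on blocks of logarithmic length, where tables have polynomial size.

**Theorem 2.** *For every $P$ there are constants $K$ and $\beta>0$ such that, for every $n$, there are a matcher and a dematcher with error propagation at most $K$ and*
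$$|R-H|=O(n^{-\beta}),\qquad\mathbb D(f)/n=O(n^{-\beta}).$$
*Both maps are computed by Boolean circuits of size polynomial in $n$.*

We extract uniform bits from each block and use them as workspace for a linear map, which makes that map smooth. The linear map consists of an inner hash and an outer polar transform.

### A. Uniform bits and workspace

**Proposition 6.** *There is a smooth map $W:\mathcal A^L\to\mathbb F_2^N$ with $N=\Theta(L)$ such that $\Pr[W(X)=y]=2^{-N}(1\pm2^{-\Omega(L)})$ for all $y$.*

*Proof.* Use three disjoint parts of $L_1=\lfloor L/3\rfloor$ symbols, and put $m_1=\lfloor L_1\log(1/p_*)\rfloor$. With these lengths, the minimum in (6) is always its second argument. So for some $h$, the density $F$ of $h(X)$ relative to the uniform distribution has $\langle F^2\rangle\le L^{O(1)}$. Apply Proposition 4 with $c_2=2$, and put $N=m_1-r$. Add the values of $Q\circ h$ on the first two parts. By Cauchy–Schwarz, the density $G$ of the sum satisfies $|G-1|\le m_1^{-2}\le1/(N+1)$ everywhere.

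Let $G_i(y)$ be the average of $G$ over the strings with prefix $y_1\dots y_i$, and put $D_i=G_i-G_{i-1}$. Then $D_i(y+e_i)=-D_i(y)$ and $|D_i|\le1/(N+1)$. Given the sum $y$, flip at most one bit, choosing bit $i$ with probability $\max\{D_i(y),0\}/G(y)$. These probabilities add up to at most one. The new density is $G-\sum_iD_i=1$.

A function of $y$ and the third part can make this choice with an error of at most $p_*^{L_1}$ in each probability. The density then changes by $O(Np_*^{L_1})$. Flipping at most one bit preserves smoothness. ∎

**Definition 2.** A *program* for a linear map $\Psi$ computes each of its *registers*, and then each output bit, as a sum of input bits and earlier registers. Its *fan-out* is the largest number of sums in which an input bit or register occurs.

The following device is a randomized encoding in the style of [18]. Write the register vector $t=t(x)$ and the output as
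$$t=A_1x+A_2t,\qquad\Psi x=A_3x+A_4t,$$
where $A_2$ is strictly lower triangular. For a vector $\omega$ with one bit per register, put
$$\Gamma(x,\omega)=(\omega+A_1x+A_2\omega,\ A_3x+A_4\omega).$$
If the fan-out is bounded, then $\Gamma$ is smooth. Its components equal $(I+A_2)(\omega+t(x))$ and $\Psi x+A_4(\omega+t(x))$. Hence
$$\Gamma(x,\omega)=\Xi\big(\omega+t(x),\ \Psi x\big)\tag{11}$$
for an invertible linear map $\Xi$.

### B. Inner code

Let $X\in\mathcal A^L$ have binary length $L'$. Put $W=W(X)$ and $H_0=\mathbb H(X|W)$, so that $H_0=LH-N+2^{-\Omega(L)}$. We write $Y^i$ for the first $i$ bits of $Y$.

**Proposition 7.** *For every $\varepsilon>0$ there are a constant $\gamma>0$ and an $L'\times L'$ matrix $M$ with the following properties. The matrix has a program with at most $\varepsilon L$ registers and bounded fan-out. The vector $Y=MX$ satisfies $\mathbb H(Y|W)\ge H_0-2^{-\Omega(L)}$. The entropies $h_i=\mathbb H(Y_i|W,Y^{i-1})$ satisfy*
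$$\min\{h_i,1-h_i\}\le2^{-\gamma(i-H_0)^2/L}\quad\text{if }|i-H_0|\ge L^{2/3}.\tag{12}$$

*Proof.* We combine three independent kinds of random matrices.

(i) For every $\eta>0$ and every size, there is a bipartite expander of bounded degree in which any two opposite vertex sets of density at least $\eta$ are joined by an edge. Let $S$ have independent uniform entries on the edges and zeros elsewhere. Then $\alpha^{\mathsf T}Sv$ is a uniform bit whenever $\alpha$ and $v$ both have relative weight at least $\eta$.

(ii) There is a random $j\times j$ matrix $T$, always computable with $O(j)$ two-input XOR gates, such that $Tv$ is uniform for every $v\ne0$ [19], [20]. Indeed, let $G$ generate a code of constant rate and constant relative distance with a linear-size XOR encoder [21]. Take $T=G^{\mathsf T}S_0G$, with $S_0$ from (i) for that relative distance. Then $\alpha^{\mathsf T}Tv$ is uniform for all nonzero $\alpha$ and $v$, and transposition preserves linear circuit size.

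(iii) For every $\varepsilon'>0$ there is a parity-check matrix with $L'$ columns, at most $\varepsilon'L'$ rows, bounded row and column weights, and minimum distance $\Omega(L')$ [7]. Split the columns into at most $\varepsilon'L'$ groups of bounded size. For each group, append a row that is uniform on the group and zero elsewhere. A nonzero codeword meets $\Omega(L')$ groups. So the resulting matrix $A$ satisfies $\Pr[Av=0]\le2^{-\sigma L'}$ for all $v\neq0$ and a constant $\sigma>0$.

Let $A'$ be an independent copy of $A$, and put
$$M=S+A'^{\mathsf T}TA.$$
Choose $\eta$ so that at most $2^{\sigma L'/2}$ vectors are *light*, meaning of relative weight below $\eta$. The registers hold $Ax$, the gates of $T$, and copies that bound the fan-out. Their number is $O(\varepsilon'L')$, which is at most $\varepsilon L$ for small $\varepsilon'$.

For nonzero $\alpha$ and $v$, the expectation of $(-1)^{\alpha^{\mathsf T}Mv}$ lies in $[0,2^{1-\sigma L'}]$. It is zero if neither vector is light. Put $\xi=2^{1-\sigma L'/2}$. Averaging over the $\alpha$ supported on the first $i$ coordinates gives
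$$\Pr[(Mv)^i=0]\le2^{-i}(1+\xi)+\epsilon_v,\qquad\sum_{v\ne0}\epsilon_v\le\xi,$$
where $\epsilon_v=2^{1-\sigma L'}$ for light $v$ and $\epsilon_v=0$ otherwise.

Let $\iota=-\log P(X|W)$ and $\zeta=\sum_{v\ne0}\epsilon_vP(X+v|W)/P(X|W)$. Then $\mathbb E\zeta\le\xi$. Jensen's inequality over $M$ yields
$$\begin{aligned}\mathbb E_M\,\mathbb H(Y^i|W)&\ge-\mathbb E\log\big(2^{-\iota}(1+\zeta)+2^{-i}(1+\xi)\big)\\&\ge-\mathbb E\log(2^{-\iota}+2^{-i})-3\xi.\end{aligned}$$
Define $\Delta_i=\min\{i,H_0\}-\mathbb H(Y^i|W)\ge0$. Since $\mathbb E\iota=H_0$, we get
$$\mathbb E_M\Delta_i\le3\xi+\begin{cases}\mathbb E\log(1+2^{i-\iota}),&i\le H_0,\\ \mathbb E\log(1+2^{\iota-i}),&i\ge H_0.\end{cases}$$

By Proposition 6, $\iota=-\log P^L(X)-N+o(1)$, and $0\le\iota\le O(L)$. Split the expectation according to whether $|\iota-H_0|\le|i-H_0|/2$. Hoeffding's inequality gives $\mathbb E_M\Delta_i\le O(L)2^{-\Omega((i-H_0)^2/L)}$. By Markov's inequality and a union bound, some $M$ satisfies
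$$\Delta_i\le L^3\,2^{-\Omega((i-H_0)^2/L)}\quad\text{for all }i.$$
For $i\le H_0$ we have $1-h_i\le\Delta_i$, and for $i\ge H_0+1$ we have $h_i\le\Delta_{i-1}$. This proves (12). Finally, $L'-H_0\ge\mathbb H(W)=\Omega(L)$, so $\Delta_{L'}\le2^{-\Omega(L)}$. ∎

### C. Outer code

A *segment* consists of $B=2^J$ blocks of length $L$. We apply $W$ to a segment block by block. The construction below uses polar shaping [22], [23] with pruning [24].

**Proposition 8.** *There is an absolute constant $\Lambda<1$ for which the following holds. There is a linear map $\Psi$ from segments to $\mathbb F_2^b$, having a program with $BN$ registers and bounded fan-out, where*
$$BN+b=BLH+O\big(BL(\Lambda^J+2^{-\Omega(L)})\big).\tag{13}$$
*A randomized circuit of size $(B2^L)^{O(1)}$ maps a uniform pair $(\omega,v)\in\mathbb F_2^{BN}\times\mathbb F_2^b$ to a segment $x$ such that $(\omega,v,x)$ is within variational distance $BL2^{-\Omega(L)}$ of $(W(X),\Psi X,X)$.*

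*Proof.* Consider a bit with side information and posterior probability $q$. Put $z=2\sqrt{q(1-q)}$ and $Z=\mathbb Ez$. Its conditional entropy lies between $Z^2$ and $\log(1+Z)$ [22].

A polar step takes two independent copies. The *minus* bit is their sum. The *plus* bit is the second copy, with the sum added to the side information. We have
$$Z_+=Z^2,\qquad Z\sqrt{2-Z^2}\le Z_-\le2Z-Z^2.\tag{14}$$
The equality is in [22]. The inequalities hold because $z_-=\sqrt{z^2+z'^2-z^2z'^2}$ is convex in each argument and at most $z+z'-zz'$.

*A contraction.* Put $\psi=Z(1-Z)$ and $\Phi=12-\log\psi\in[14,\infty]$. We claim that
$$\tfrac12(\Phi_+^{-\theta}+\Phi_-^{-\theta})\le\Lambda\Phi^{-\theta}\tag{15}$$
for absolute constants $\theta\in(0,\frac14]$ and $\Lambda<1$. The case $\psi=0$ is trivial. Otherwise (14) gives
$$\psi_+/\psi=Z(1+Z),\qquad\psi_-/\psi\le(2-Z)(1-Z^2).$$
Both ratios are at most 2. Since $(1+Z)(2-Z)\le9/4$, their product is at most $\min\{\sqrt3/2,\,9\psi/2\}$. So the increments $\delta_\pm=\Phi_\pm-\Phi$ are at least $-1$, and their sum $\delta$ satisfies
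$$\delta\ge\tfrac1{12}\log(1/\psi)\ge\Phi/84\ge1/6.$$
It follows that $\delta_+\delta_-\ge-\delta-1\ge-7\delta$, and hence $\Phi_+\Phi_-\ge\frac{169}{168}\Phi^2$. Decrease the ratios $\Phi_\pm/\Phi$, keeping both at least $1/2$, until their product is $\frac{169}{168}$. Both then lie in $[\frac12,3]$, and the mean of their $(-\theta)$th powers is $1-\frac\theta2\ln\frac{169}{168}+O(\theta^2)$. This proves (15).

*The map.* Apply Proposition 7 to each block, with $\varepsilon L\le N/2$. For each $i$, build a tree whose root holds the $B$ copies of $Y_i$, with side information $(W,Y^{i-1})$. Fix a small constant $\kappa>0$. A node at depth below $J$ is split if $\Phi<\kappa L$. To split it, pair its bits and pass the minus and plus bits to its two children. Call a leaf *good* if $\Phi\ge\kappa L$ and $Z>1/2$. The output of $\Psi$ consists of the bits in good leaves.

By (12), root $i$ has $\Phi_i\ge\gamma(i-H_0)^2/(2L)$ whenever $|i-H_0|\ge L^{2/3}$. By (15), the number of bits at depth $j$ that lie in nodes with $\Phi<\kappa L$ is at most
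$$B\Lambda^j\sum_i(\kappa L/\Phi_i)^\theta\le BL\Lambda^j\big(O((\kappa/\gamma)^\theta)+o(1)\big).\tag{16}$$
Here the roots near $H_0$ contribute $O(L^{2/3+\theta})$ to the sum, and the others are summed using $2\theta<1$. Store the bits of all split nodes in registers. Each is used at most twice. For small $\kappa$, summing (16) over $j$ gives at most $BN/2$ such registers. The inner programs need at most $BN/2$ more, and we pad with unused registers.

Visit the trees in order of $i$, and each tree depth first, with minus before plus. When a leaf is reached, its bits are conditionally independent, each depending on the past only through its own side information. By the chain rule, the conditional entropies of all leaf bits add up to $B\,\mathbb H(Y|W)$. Good bits have entropy at least $1-2^{-\Omega(L)}$. Bits in other leaves with $\Phi\ge\kappa L$ have entropy at most $2^{-\Omega(L)}$. By (16), only $O(BL\Lambda^J)$ bits remain. This proves (13).

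*The sampler.* Set the values of $W$ to $\omega$ and visit the leaves in the order above. Read good bits from $v$, and draw all other bits from their conditional distributions. This determines $Y$ in each block. Finally, draw each block from $P(\cdot\,|W,Y)$. If an event of probability zero is encountered, output any segment.

The true triple is generated in the same way, except that $W$ and the good bits follow their true conditional laws. The variational distance is at most the sum of the expected distances of these draws from uniform. Each block of $W$ contributes $2^{-\Omega(L)}$. Each good bit contributes at most $\mathbb E|1-2q|\le\sqrt{1-Z^2}\le2^{-\Omega(L)}$.

The conditional probabilities are computed by successive cancellation from tables of size $2^{O(L)}$. Rounding $P$ and the sampling probabilities to polynomially many binary digits adds a negligible variational distance. All arithmetic can then be done exactly within the stated circuit size. ∎

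### D. Chaining the segments

*Proof of Theorem 2.* Let $B$ be the largest power of two not exceeding $\sqrt n$. Take $L=\lceil C\log n\rceil$, with the constant $C$ so large that the distance in Proposition 8 is at most $n^{-3}$. Divide the string into $s=\lfloor n/(BL)\rfloor$ segments $x_1,\dots,x_s$. The matcher sets the leftover symbols to a fixed letter.

Each segment provides the workspace for its predecessor, in a chain similar to the bootstrap scheme [25]. Define
$$g_0(x)=\big(W(x_1),\ \Gamma(x_1,W(x_2)),\ \dots,\ \Gamma(x_{s-1},W(x_s))\big).$$
This map is smooth. By (13), its length is
$$m=sBN+(s-1)b=nH+O(n^{1-\beta})$$
for some $\beta\in(0,1/2)$.

To encode $u$, call its first component $\omega_1$. Apply $\Xi^{-1}$ to the other components to obtain pairs $(u_j,v_j)$ for $j<s$, and draw $v_s$ uniformly. For $j=1,\dots,s$, run the sampler on $(\omega_j,v_j)$ to get $x_j$. For $j<s$, then set $\omega_{j+1}=u_j+t(x_j)$. If $W(x_j)=\omega_j$ and $\Psi x_j=v_j$ for all $j$, then $g_0(x)=u$ by (11).

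For a uniform message, each pair $(\omega_j,v_j)$ is uniform and independent of the earlier sampler inputs and outputs. Hence, up to variational distance $n^{-2}$, the segments have iid entries with distribution $P$ and all these equations hold.

It remains to handle every message without error. Let $a_*$ be a most probable letter, and put $\delta=p_*-1/k>0$. Keep the string $x$ if $g_0(x)=u$ and the frequency of $a_*$ in $x$ is at least $p_*-\delta/4$. Otherwise, which happens with probability $O(n^{-2})$, use a fallback code. This code concatenates blocks of constant length and uniform type at a fixed rate above $H$. It exists because $H<\log k$, and its blockwise dematcher $g_1$ is smooth.

The dematcher $g$ applies $g_0$ if the received frequency of $a_*$ is at least $p_*-\delta/2$, and $g_1$ otherwise. If it selects the correct branch, (1) follows from smoothness. Selecting the wrong branch requires at least $\delta n/5$ symbol errors, and then (1) follows from $m=O(n)$.

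Since $-\log P^n(x)=O(n)$ for every string, averaging over the message and the encoder's random bits gives
$$\mathbb E[-\log P^n(f(U))]\le nH+O(BL).$$
Fix the random bits so that this bound holds. The matcher is now deterministic, and (2) gives $\mathbb D(f)=O(n^{1-\beta})$. All tables and circuits have size polynomial in $n$. ∎

## V. Conclusion

Distribution matching does not require a trade-off between vanishing rate loss and bounded error propagation. Constant composition and minimum-divergence codebooks can be labeled, after removing a polynomially small fraction of a suitable candidate set, so that each symbol error costs a constant number of bits. Polynomial complexity is possible with a polynomially small rate loss.

Our constants $K$ are large, the exponent $\beta$ is small, and the circuits are designed offline, so we make no claim for practical blocklengths. It remains open whether bounded error propagation, logarithmic divergence and polynomial complexity can be achieved together.
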